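\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\dGamma}{\mathrm{d}\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\egap}{e_{\mathrm{gap}}}
\newcommand{\Hel}{H_{\mathrm{el}}}
\newcommand{\Pel}{P_{\mathrm{el}}}
\newcommand{\so}{\mathrm{s}}
\newcommand{\ha}{\mathrm{h}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}.}

\newtheorem{theorem}{Theorem}
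\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title{\bf A Short Proof of the Low-Energy Mourre Estimate\\ in Non-Relativistic QED}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the standard model of non-relativistic QED without infrared
regularization, Fr\"ohlich, Griesemer and Sigal established a Mourre
estimate, a limiting absorption principle and local decay just above the
ground state energy $E$. We give a short proof of these results. We show
that, on states of energy at most $E+\sigma$, the commutator of the
Hamiltonian $H$ with the dilatation generator of the photons equals $H-E$
up to an error of order $\alpha^{3/2}\sigma$.

The argument consists of the pull-through formula, one integration by parts
and one trial vector. It uses neither the existence of a ground state, nor
a spectral gap for infrared cutoff Hamiltonians, nor the Feshbach map.
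\end{abstract}

\section{Introduction}

An atom whose energy exceeds the ground state energy by a small amount
$\sigma$ cannot be internally excited, and it cannot emit a photon of energy
larger than $\sigma$. One therefore expects the whole excess energy to be
carried by soft, almost free photons. The energy of free photons is
homogeneous of degree one under dilatations of their momenta. So the
commutator of the Hamiltonian with the generator of these dilatations should
be close to the excess energy, and in particular positive. In this paper we
turn this picture into a proof.

The Hamiltonian of an electron in the field of static nuclei, coupled to
quantized radiation, is
\begin{equation}\label{intro:H}
   H=\big(-i\nabla_x+\alpha^{3/2}A(\alpha x)\big)^2+V+H_f .
\end{equation}
Here $\alpha$ is the fine structure constant, $H_f$ is the field energy, and
the vector potential $A$ has an ultraviolet cutoff but no infrared cutoff.
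Let $E=\inf\spec(H)$, let $\egap$ be the gap above the lowest eigenvalue of
$-\Delta+V$, and let $B$ generate the dilatations on Fock space. Fr\"ohlich,
Griesemer and Sigal \cite{FGS} proved that, for small $\alpha$ and
\emph{all} $0<\sigma\le\egap/2$,
\begin{equation}\label{intro:mourre}
   1_\Delta(H-E)\,[H,iB]\,1_\Delta(H-E)\ \ge\ \frac{\sigma}{10}\,1_\Delta(H-E),
   \qquad \Delta=[\sigma/3,2\sigma/3].
\end{equation}
They deduced a limiting absorption principle, absolute continuity of the
spectrum and local decay in $(E,E+\egap/3)$. The difficulty of
\eqref{intro:mourre} is that $\alpha$ is fixed while $\sigma\to0$, so that
the interaction is far larger than the bound to be proved.

We obtain \eqref{intro:mourre} from the two-sided estimate
\begin{equation}\label{intro:main}
   \big\|P\big([H,iB]-(H-E)\big)P\big\|\le C\alpha^{3/2}\sigma,
   \qquad P=1_{[0,\sigma]}(H-E).
\end{equation}
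Call a photon \emph{hard} if $|k|>2\sigma$, and \emph{soft} otherwise. The
proof of \eqref{intro:main} has three parts.

1. For hard $k$, the pull-through formula is a linear equation for the
operator $a(k)P$, and a geometric series solves it. Thus the photon bounds
known for ground states hold for all vectors in the range of $P$.

2. By the same equation, the contribution of hard photons to $P[H,iB]P$ is a
boundary term on the sphere $|k|=2\sigma$ plus the commutator of $(H-E)P$
with an operator of norm $O(\alpha^3)$. Since $\|(H-E)P\|\le\sigma$, this
contribution is $O(\alpha^3\sigma)$. What is left of $P[H,iB]P$ is, up to
$O(\alpha^{3/2}\sigma)$, the energy of the soft photons.

3. In every state in the range of $P$, the electron and the hard photons are
close to their non-interacting ground state. So in these variables all such
states nearly agree with one whose energy is almost $E$. It follows that the
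soft photons carry the energy $H-E$, again up to $O(\alpha^{3/2}\sigma)$.

The passage from \eqref{intro:mourre} to resolvent estimates also requires
$H$ to be locally regular with respect to $B$. We derive this property,
together with the localization of the electron, from a single resolvent
identity. Apart from standard operator theory and elementary bounds on
field operators, the only result that we quote is the abstract limiting
absorption principle of Sahbani \cite{Sahbani}, which is also used in
\cite{FGS}.

We end the introduction by relating our argument to earlier work. The
operator $B$ was used in \cite{BFSS} at a distance from $E$ that depends on
$\alpha$. Infrared regularized models were treated in \cite{GGM} with a
different conjugate operator. From \cite{FGS} we take the plan of separating
hard from soft photons, disposing of the former by a virial argument, and
dominating the soft interaction by the field energy. In \cite{FGS} this plan
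is carried out on spectral subspaces of an infrared cutoff Hamiltonian. That
requires a spectral gap for the cutoff Hamiltonian, proved by a second
positive commutator estimate. It also requires a norm comparison of the
smoothed spectral projections of the two Hamiltonians, proved with a
Pauli--Fierz transformation and estimates on their ground states. Because we
work with the spectral projection of $H$ throughout, these steps disappear.
A cutoff Hamiltonian does occur below, as the compression of $H-E$ to the
soft vacuum, but the only spectral property of it that we use is that it is
non-negative.

A second proof of the limiting absorption principle, by spectral
renormalization, is given in \cite{FGS2}. The method of \cite{CFFS} needs
only one Feshbach map. That of \cite{ABFG}, developed for a model of weak
decay, avoids this map and works with a dilatation generator restricted to
small momenta. Both rely on a gap for cutoff Hamiltonians, of the kind proved
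in \cite{BFP}. Bony and Faupin \cite{BF} start from the estimates of
\cite{FGS} and obtain resolvent bounds that are uniform as the energy
approaches $E$, a question we do not address.

Our tools have the following origins. The use of the pull-through formula for
ground states of massless models goes back to \cite{Froehlich}. Its infrared
improvement by means of the velocity $i[H,x]$, which is the infinitesimal
form of the Pauli--Fierz transformation, is from \cite{BFS99,GLL}, and its
derivative in $k$ is used in \cite{GLL}. Lemma~\ref{lm:sylvester} is the
classical series solution of Sylvester's equation, see \cite{BR}. The
comparison operator in Section~\ref{sec:reg} comes from the proofs of
exponential decay in \cite{BFS98,Griesemer}.

\section{Notations and Main Results}\label{sec:results}

We work under the hypotheses of \cite[Section~2]{FGS}. The Hilbert space is
$\Hil=L^2(\R^3)\otimes\F$, where $\F$ is the bosonic Fock space over
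$L^2(\R^3\times\{1,2\})$, with vacuum $\Omega$. The polarization index is
included in the variable $k$ and summed over in $\int dk$. We write
$\omega=|k|$, $\jap{x}=(1+x^2)^{1/2}$, $p=-i\nabla_x$, $H_f=\dGamma(\omega)$
and $\phi(f)=a(f)+a^*(f)$, where $a(f)=\int\overline{f(k)}a(k)\,dk$. Scalar
products are antilinear in the first argument.

The potential $V\in L^2_{\rm loc}(\R^3)$ is real and infinitesimally bounded
relative to $p^2$. The bottom $e_1$ of the spectrum of $\Hel=p^2+V$ is
assumed to be a simple isolated eigenvalue, with normalized eigenvector
$u_1$ and eigenprojection $\Pel$. We set
$e_2=\inf(\spec(\Hel)\setminus\{e_1\})$ and $\egap=e_2-e_1$. With
$g=\alpha^{3/2}$ and $0<\alpha\le1$, the Hamiltonian \eqref{intro:H} is
\[
   H=\Pi^2+V+H_f,\qquad \Pi=p+g\phi(G_x),\qquad
   G_x(k)=\frac{\kappa(k)}{\sqrt{|k|}}\,\eps(k)\,e^{-i\alpha k\cdot x}.
\]
The cutoff $\kappa:\R^3\to\C$ is a radial Schwartz function, and
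$\kappa(0)\ne0$ is allowed. The two real polarization vectors $\eps(k)$ are
orthonormal, are perpendicular to $k$, and depend only on $k/|k|$. For small
$\alpha$, $H$ is self-adjoint on the domain of $\Lambda=p^2+H_f+1$
(Lemma~\ref{lm:basic}). We put
\[
   E=\inf\spec(H),\qquad L=H-E,\qquad \|\psi\|_1=\|\Lambda^{1/2}\psi\| .
\]
Constants denoted by $C$ may change from line to line. They never depend on
$\alpha$, $\sigma$ or $k$. The phrase ``$\alpha$ small'' refers to a bound
that depends only on $V$ and $\kappa$.

The conjugate operator is
\[
   B=\dGamma(iD),\qquad
   D=\tfrac12(k\cdot\nabla_k+\nabla_k\cdot k)=\omega\partial_\omega+\tfrac32 .
\]
Only radial derivatives occur in $D$, so it does not act on $\eps(k)$. We
shall use that $|G_x(k)|$ is independent of $x$, that
$\nabla_x\cdot D^jG_x(k)=0$ for all $j\ge0$, and that
\begin{equation}\label{eq:G}
   |D^jG_x(k)|\le C_j\jap{x}^j\,\omega^{-1/2}\jap{\omega}^{-3},\qquad
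   |G_x(k)-G_0(k)|\le C|x|\,\omega^{1/2}\jap{\omega}^{-3}.
\end{equation}

Let $I=(-\infty,3\egap/4)$. By Theorem~\ref{thm:reg}, the commutator
$[f(L),iB]$ is bounded for $f\in C_0^\infty(I)$. Suppose that $\ph$ and
$\psi$ have compact spectral support in $I$ with respect to $L$. Then we set
\begin{equation}\label{eq:def-comm}
   \sprod{\ph}{[H,iB]\psi}=\sprod{\ph}{[f(L),iB]\psi},
\end{equation}
where $f\in C_0^\infty(I)$ is real and $f(\lambda)=\lambda$ on these
supports. We show in Section~\ref{sec:reg} that this does not depend on $f$,
and that it equals $i\sprod{H\ph}{B\psi}-i\sprod{B\ph}{H\psi}$ when
$\ph,\psi\in\dom(B)$. So it is the commutator of \cite{Sahbani,FGS}.

\begin{theorem}[\textbf{Mourre estimate}]\label{thm:mourre}
Let $\alpha$ be small, let $0<\sigma\le\egap/2$, and let
$P=1_{[0,\sigma]}(H-E)$. Then
\begin{equation}\label{eq:main}
   \big\|P\big([H,iB]-(H-E)\big)P\big\|\le C\alpha^{3/2}\sigma .
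\end{equation}
In particular, for every interval $\Delta\subset[\sigma/3,\sigma]$,
\begin{equation}\label{eq:mourre}
   1_\Delta(H-E)\,[H,iB]\,1_\Delta(H-E)\ge\frac{\sigma}{10}\,1_\Delta(H-E).
\end{equation}
\end{theorem}

The open intervals $(\sigma/3,\sigma)$ with $\sigma<\egap/2$ cover
$(0,\egap/2)$. Hence Theorems~\ref{thm:mourre} and \ref{thm:reg} verify the
hypotheses of Appendix~\ref{app:abstract} on $(E,E+\egap/2)$, and the next
two theorems follow from the statements given there.

\begin{theorem}[\textbf{Limiting absorption principle}]\label{thm:LAP}
Let $\alpha$ be small, $s>1/2$ and $\ph,\psi\in\Hil$. As $\eps\downarrow0$,
\[
   \sprod{\ph}{\jap{B}^{-s}(H-\lambda\pm i\eps)^{-1}\jap{B}^{-s}\psi}
\]
converges locally uniformly in $\lambda\in(E,E+\egap/2)$, and the spectrum of
$H$ in this interval is purely absolutely continuous. If $1/2<s<1$, the
limits $\jap{B}^{-s}(H-\lambda\pm i0)^{-1}\jap{B}^{-s}$ are locally H\"older
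continuous in $\lambda$ with exponent $s-1/2$.
\end{theorem}

\begin{theorem}[\textbf{Local decay}]\label{thm:decay}
Let $\alpha$ be small, $1/2<s<1$ and $f\in C_0^\infty(E,E+\egap/2)$. Then
\[
   \|\jap{B}^{-s}e^{-iHt}f(H)\jap{B}^{-s}\|=O(t^{1/2-s}),\qquad t\to\infty .
\]
\end{theorem}

\noindent\emph{Remark.} The proofs also cover $N$ electrons, with $\Hel$
acting on $\bigwedge^N L^2(\R^3;\C^2)$, a permutation symmetric $V$, and the
same hypotheses on $V$ and $e_1$. One reads $x$ as a point of $\R^{3N}$ and
$G_x$ as $(G_{x_1},\dots,G_{x_N})$. The properties of $G_x$ listed above
persist. Operators such as $G_x(k)\cdot\Pi$, $G_0(k)\cdot x$ and functions of
$|x|$ preserve antisymmetry, and single components of $\Pi$ or $x$ occur only
inside norms and scalar products.

\section{Proof of the Mourre Estimate}\label{sec:mourre}

Throughout this section $\alpha$ is small, $0<\sigma\le\egap/2$, and
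\[
   P=1_{[0,\sigma]}(L),\qquad L_\sigma=LP,\qquad
   v(k)=2g\,G_x(k)\cdot\Pi,\qquad Y(k)=v(k)P .
\]
We start from three facts, which are proved independently of this section.
The first is the localization of the electron,
Theorem~\ref{thm:reg}(a): for every integer $m\ge0$,
\begin{equation}\label{eq:loc}
   \|\Lambda\jap{x}^mP\|\le C_m,\qquad\text{and hence}\qquad
   \|\jap{x}^m\Pi P\|\le C_m .
\end{equation}
The second is the explicit form of the commutator,
Theorem~\ref{thm:reg}(c): for $\psi\in\ran P$,
\begin{equation}\label{eq:comm}
   \sprod{\psi}{[H,iB]\psi}=\int\Big(\omega\|a(k)\psi\|^2
   +2\Rea\sprod{a(k)\psi}{DY(k)\psi}\Big)\,dk .
\end{equation}
The third is the pull-through formula, Lemma~\ref{lm:pull}: for
$\psi\in\ran P$ and almost every $k$,
\begin{equation}\label{eq:pull}
   a(k)\psi=(L+\omega)^{-1}\big(a(k)L\psi-Y(k)\psi\big).
\end{equation}
By \eqref{eq:G} and \eqref{eq:loc}, $Y(k)$ is a smooth function of $\omega>0$
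in operator norm, for each fixed direction and polarization, and
\begin{equation}\label{eq:Y}
   \|Y(k)\|+\|DY(k)\|\le Cg\,\omega^{-1/2}\jap{\omega}^{-3}.
\end{equation}

We first solve \eqref{eq:pull} for hard photons.

\begin{lemma}\label{lm:sylvester}
Let $\omega\ge2\sigma$. For every bounded operator $Y=YP$, there is exactly
one bounded operator $X=XP$ with range in $\dom(L)$ such that
\[
   (L+\omega)X-XL_\sigma=Y .
\]
It is given by $X=S_\omega Y:=\sum_{n\ge0}(L+\omega)^{-n-1}YL_\sigma^n$. The
linear map $S_\omega$ satisfies $\|S_\omega\|\le2/\omega$ and
$\partial_\omega S_\omega=-S_\omega^2$.
\end{lemma}

\begin{proof}
The equation says that $X$ is a fixed point of
$X\mapsto(L+\omega)^{-1}(Y+XL_\sigma)$. This map is a contraction with
constant $\sigma/\omega\le1/2$, which gives uniqueness, the series and the
bound. Uniqueness implies
$S_\omega-S_{\omega'}=(\omega'-\omega)S_\omega S_{\omega'}$, and the formula
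for the derivative follows.
\end{proof}

\begin{lemma}[hard photons]\label{lm:hard}
For $|k|\ge2\sigma$ let $X(k)=-S_\omega Y(k)$. If $\psi\in\ran P$, then
$a(k)\psi=X(k)\psi$ for almost all such $k$. Moreover,
\begin{equation}\label{eq:X}
   \|X(k)\|\le Cg\,\omega^{-1/2}\jap{\omega}^{-3},\qquad
   \|DX(k)\|\le Cg\,\omega^{-3/2}\jap{\omega}^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $L$ preserves $\ran P$, we may iterate \eqref{eq:pull}. After $n$ steps
we have the first $n$ terms of the series for $X(k)\psi$ and the remainder
$(L+\omega)^{-n}a(k)L^n\psi$. The first claim follows because
\[
   \int_{|k|\ge2\sigma}\omega\,\|(L+\omega)^{-n}a(k)L^n\psi\|^2\,dk
   \le(2\sigma)^{-2n}\|H_f^{1/2}PL^n\psi\|^2\le C4^{-n}\|\psi\|^2 .
\]

To bound $X$, let $Z(k)=ig\,(G_0(k)\cdot x)P$. By \eqref{eq:loc} its range is
in $\dom(L)$ and $\|Z\|\le Cg\,\omega^{-1/2}\jap{\omega}^{-3}$. Since
$i[L,x]=2\Pi$,
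\[
   (L+\omega)Z-ZL_\sigma=2g\,G_0\cdot\Pi P+\omega Z .
\]
Adding the equation for $X$ and using uniqueness, we find
\[
   X+Z=S_\omega\big(\omega Z-2g\,(G_x-G_0)\cdot\Pi P\big).
\]
By \eqref{eq:G} and \eqref{eq:loc}, the argument of $S_\omega$ has norm at
most $Cg\,\omega^{1/2}\jap{\omega}^{-3}$. This proves the first bound in
\eqref{eq:X}. Finally, $\partial_\omega S_\omega=-S_\omega^2$ gives
\begin{equation}\label{eq:DX}
   DX=-S_\omega(DY+\omega X),
\end{equation}
so the second bound follows from the first one and \eqref{eq:Y}.
\end{proof}

The next proposition is an approximate virial theorem. It shows that hard
photons make a negligible contribution to \eqref{eq:comm}.

\begin{prop}\label{pp:virial}
\[
   \Big\|\int_{|k|>2\sigma}\big(\omega X^*X+X^*DY+(DY)^*X\big)\,dk\Big\|
   \le Cg^2\sigma .
\]
\end{prop}

\begin{proof}
By the definition of $X$ and by \eqref{eq:DX},
\[
   (L+\omega)X=XL_\sigma-Y,\qquad (L+\omega)DX=(DX)L_\sigma-DY-\omega X .
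\]
Insert these equations into the identity
$((L+\omega)X)^*DX=X^*(L+\omega)DX$. The result is
\[
   \omega X^*X+X^*DY=[X^*DX,L_\sigma]+Y^*DX .
\]
We add $(DY)^*X$ to both sides and recall that
$D=\omega\partial_\omega+3/2$. This gives
\[
   \omega X^*X+X^*DY+(DY)^*X
   =[X^*DX,L_\sigma]+\omega^{-2}\partial_\omega\big(\omega^3\,Y^*X\big).
\]
By \eqref{eq:X}, the integral of the commutator has norm at most
\[
   2\sigma\int_{|k|>2\sigma}\|X\|\,\|DX\|\,dk
   \le Cg^2\sigma\int\omega^{-2}\jap{\omega}^{-5}\,dk\le Cg^2\sigma .
\]
In polar coordinates the last term is a total derivative. Since
$\|\omega^3Y^*X\|\le Cg^2\omega^2\jap{\omega}^{-6}$, its integral reduces to
a boundary term at $\omega=2\sigma$, of norm at most
$Cg^2\sigma^2\le Cg^2\sigma$.
\end{proof}

It remains to compare $L$ with the energy of the soft photons,
$H_\so=\dGamma(\omega1_{|k|\le2\sigma})$. We factorize
$\Hil=\Hil_\ha\otimes\F_\so$, where $\Hil_\ha=L^2(\R^3)\otimes\F_\ha$ and
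where $\F_\ha$, $\F_\so$ are the Fock spaces of the hard and the soft
photons, with vacua $\Omega_\ha$, $\Omega_\so$. Let
$G_\so=1_{|k|\le2\sigma}G_x$ and $\Pi_\ha=\Pi-g\phi(G_\so)$. Expanding
$\Pi^2$ and normal ordering $\phi(G_\so)^2$, we obtain
\begin{equation}\label{eq:split}
   L=K+H_\so+W_\so ,
\end{equation}
where
\begin{align*}
   K&=\Pi_\ha^2+V+(H_f-H_\so)+g^2\|G_\so\|^2-E,\\
   W_\so&=g\,a^*(G_\so)\cdot(\Pi+\Pi_\ha)+g\,(\Pi+\Pi_\ha)\cdot a(G_\so).
\end{align*}
The operator $K$ acts on the factor $\Hil_\ha$ only, where it is self-adjoint
for the same reason as $H$. Since $H_\so$ and $W_\so$ have zero expectation
in $\Omega_\so$,
\begin{equation}\label{eq:K}
   \sprod{w}{Kw}=\sprod{w\otimes\Omega_\so}{L\,w\otimes\Omega_\so}\ge0,
   \qquad w\in\dom(K).
\end{equation}
From $\|\omega^{-1/2}G_\so\|^2\le C\sigma$ and \eqref{eq:field} we get, for
$\ph,\psi\in\dom(\Lambda)$,
\begin{equation}\label{eq:Ws}
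   |\sprod{\ph}{W_\so\psi}|\le Cg\,\sigma^{1/2}
   \big(\|H_\so^{1/2}\ph\|\,\|\psi\|_1+\|\ph\|_1\,\|H_\so^{1/2}\psi\|\big).
\end{equation}

\begin{prop}\label{pp:soft}
For every normalized $\psi\in\ran P$,
\[
   |\sprod{\psi}{L\psi}-\sprod{\psi}{H_\so\psi}|\le Cg\sigma .
\]
\end{prop}

\begin{proof}
We have $\|\psi\|_1\le C$, so \eqref{eq:Ws} gives
$|\sprod{\psi}{W_\so\psi}|\le\frac12\sprod{\psi}{H_\so\psi}+Cg^2\sigma$. By
\eqref{eq:split},
\begin{equation}\label{eq:apriori}
   \sprod{\psi}{K\psi}+\tfrac12\sprod{\psi}{H_\so\psi}
   \le\sprod{\psi}{L\psi}+Cg^2\sigma .
\end{equation}
Both terms on the left are non-negative, so both are at most $C\sigma$. Hence
$|\sprod{\psi}{W_\so\psi}|\le Cg\sigma$, and \eqref{eq:split} and
\eqref{eq:K} yield
$\sprod{\psi}{L\psi}\ge\sprod{\psi}{H_\so\psi}-Cg\sigma$. We prove the
opposite inequality in three steps.

\step{1} \emph{Let $u=u_1\otimes\Omega_\ha\in\Hil_\ha$ and
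$Q_0=|u\rangle\langle u|\otimes1$. Then $\|(1-Q_0)P\|\le Cg$.}

We have $1-Q_0\le N_\ha+\Pel^\perp$, where $N_\ha$ is the number of hard
photons and $\Pel^\perp=1-\Pel$. By Lemma~\ref{lm:hard},
\[
   \|N_\ha^{1/2}P\|^2\le\int_{|k|>2\sigma}\|X(k)\|^2\,dk\le Cg^2 .
\]
With $H_0=\Hel+H_f$ and $W=H-H_0$ we have
$(H_0-E)\Pel^\perp P=\Pel^\perp PL_\sigma-\Pel^\perp WP$. Since $H_0\ge e_2$
on the range of $\Pel^\perp$, it follows that
\[
   (e_2-E-\sigma)\,\|\Pel^\perp P\|\le\|WP\| .
\]
By Lemma~\ref{lm:basic}, $\|WP\|\le Cg$ and $e_2-E-\sigma\ge\egap/4$.

\step{2} \emph{There is a unit vector $w\in\dom(K)\subset\Hil_\ha$ such that,
with $Q=|w\rangle\langle w|\otimes1$,}
\begin{equation}\label{eq:w}
   \sprod{w}{Kw}\le Cg^2\sigma,\qquad \|(1-Q)P\|\le Cg .
\end{equation}

Since $\inf\spec(L)=0$, there is a unit vector $\ph$ in the range of
$1_{[0,g^2\sigma]}(L)$, and it belongs to $\ran P$. Consider the operator
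\[
   M=\sigma^{-1}K+\big(1-|u\rangle\langle u|\big)\qquad\text{on }\Hil_\ha .
\]
Applying \eqref{eq:apriori} and Step~1 to $\ph$, we find
$\sprod{\ph}{(M\otimes1)\ph}\le Cg^2$. So $\inf\spec(M)\le Cg^2$, and there
is a unit vector $w\in\dom(K)$ with $\sprod{w}{Mw}\le(C+1)g^2$. Both terms of
$M$ are non-negative. The first one gives the bound on $\sprod{w}{Kw}$. The
second one gives $\|Q-Q_0\|^2=1-|\sprod{u}{w}|^2\le Cg^2$, which together
with Step~1 proves \eqref{eq:w}.

\step{3} \emph{Conclusion.} By \eqref{eq:split},
\begin{equation}\label{eq:four}
   \sprod{\psi}{L\psi}=\sprod{(1-Q)\psi}{L\psi}+\sprod{Q\psi}{K\psi}
   +\sprod{Q\psi}{W_\so\psi}+\sprod{Q\psi}{H_\so\psi}.
\end{equation}
The projection $Q$ commutes with $H_\so$. So the last term equals
$\|H_\so^{1/2}Q\psi\|^2$ and is at most $\sprod{\psi}{H_\so\psi}$. Each of
the other three terms has modulus at most $Cg\sigma$. For the first, use
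\eqref{eq:w} and $\|L\psi\|\le\sigma$. For the second, use $K\ge0$ and the
Cauchy--Schwarz inequality:
\[
   |\sprod{Q\psi}{K\psi}|\le\sprod{w}{Kw}^{1/2}\sprod{\psi}{K\psi}^{1/2}
   \le Cg\sigma .
\]
For the third, use \eqref{eq:Ws}, the bounds
$\|H_\so^{1/2}Q\psi\|\le\|H_\so^{1/2}\psi\|\le C\sigma^{1/2}$, and
\[
   \|Q\psi\|_1^2\le\|w\otimes\Omega_\so\|_1^2+\|H_\so^{1/2}Q\psi\|^2\le C .
\]
Here $\|w\otimes\Omega_\so\|_1^2\le C(\sprod{w}{Kw}+1)$ by
Lemma~\ref{lm:basic} and \eqref{eq:K}. Thus \eqref{eq:four} gives
$\sprod{\psi}{L\psi}\le\sprod{\psi}{H_\so\psi}+Cg\sigma$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:mourre}}]
Let $\psi\in\ran P$ be normalized. By Lemma~\ref{lm:hard} and
Proposition~\ref{pp:virial}, the region $|k|>2\sigma$ contributes
$O(g^2\sigma)$ to \eqref{eq:comm}. The region $|k|\le2\sigma$ contributes
$\sprod{\psi}{H_\so\psi}$ plus a term of modulus at most
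\[
   2\,\|H_\so^{1/2}\psi\|
   \Big(\int_{|k|\le2\sigma}\omega^{-1}\|DY(k)\|^2\,dk\Big)^{1/2}\le Cg\sigma ,
\]
by \eqref{eq:apriori} and \eqref{eq:Y}. Now Proposition~\ref{pp:soft} shows
that $|\sprod{\psi}{([H,iB]-L)\psi}|\le Cg\sigma$. As the form is symmetric,
this is \eqref{eq:main}. On the range of $1_\Delta(L)$ we have
$L\ge\sigma/3$, so \eqref{eq:mourre} holds as soon as $Cg\le1/3-1/10$.
\end{proof}

\section{Local Regularity and Localization}\label{sec:reg}

This section supplies \eqref{eq:loc}, \eqref{eq:comm} and the regularity
needed for Theorems~\ref{thm:LAP} and \ref{thm:decay}. For an operator $T$ we
write $T(\theta)=e^{-i\theta B}Te^{i\theta B}$. Each derivative of
$H(\theta)$ costs a power of $\jap{x}$. We therefore represent $f(L)$ by a
formula containing a compactly supported function of $x$, which absorbs all
these powers.

\begin{theorem}\label{thm:reg}
Let $\alpha$ be small, $I=(-\infty,3\egap/4)$ and $f\in C_0^\infty(I)$.
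\begin{itemize}
\item[(a)] For every integer $m\ge0$, $\|\Lambda\jap{x}^mf(L)\|$ is bounded
uniformly in $\alpha$.
\item[(b)] The map $\theta\mapsto e^{-i\theta B}f(L)e^{i\theta B}$ is
$C^\infty$ in operator norm.
\item[(c)] If $\psi$ has compact spectral support in $I$ with respect to $L$,
then
\[
   \sprod{\psi}{[H,iB]\psi}=\sprod{\psi}{H_f\psi}
   +4g\Rea\int\sprod{a(k)\psi}{DG_x(k)\cdot\Pi\psi}\,dk .
\]
\end{itemize}
\end{theorem}

Estimate \eqref{eq:loc} follows from (a) for a fixed $f$ that equals $1$ on
$[0,\egap/2]$.

\begin{proof}
Let $\Hil_m=\jap{x}^{-m}\Hil$ and $\Dom_m=\jap{x}^{-m}\dom(\Lambda)$, with
norms $\|\jap{x}^m\psi\|$ and $\|\Lambda\jap{x}^m\psi\|$.

\step{1} \emph{A formula for $f(L)$.} Let $\chi(x)$ be the characteristic
function of a ball around the origin, so large that $\|(1-\chi)u_1\|\le1/4$.
Then $|\sprod{u_1}{\ph}|\le\|\chi\ph\|+\|\ph\|/4$, so that
$\Pel\le2\chi+1/8$. Since $\Hel\ge e_2-\egap\Pel$, we get
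$\Hel+2\egap\chi\ge e_1+7\egap/8$. By Lemma~\ref{lm:basic}, for small
$\alpha$,
\[
   \tilde L:=L+2\egap\chi\ \ge\ (1-Cg)(H_0+2\egap\chi-e_1)-Cg\ \ge\ 3\egap/4 .
\]
Hence $f(\tilde L)=0$. We apply the Helffer--Sj\"ostrand formula
\cite{Davies}, $f(T)=\int(z-T)^{-1}d\mu(z)$, to $T=L$ and $T=\tilde L$. Here
$\mu$ is a compactly supported complex measure on $\C$, independent of $T$,
whose density can be chosen $O(|\Ima z|^n)$ for any prescribed $n$.
Subtracting the two formulas gives
\begin{equation}\label{eq:HS}
   f(L)=-2\egap\int(L-z)^{-1}\chi\,(\tilde L-z)^{-1}\,d\mu(z).
\end{equation}

\step{2} \emph{For $T\in\{L,\tilde L\}$ and non-real $z\in\supp\mu$,}
\begin{equation}\label{eq:weighted}
   \|(T-z)^{-1}\|_{\Hil_m\to\Dom_m}\le C_m|\Ima z|^{-m-1}.
\end{equation}

For $m=0$ this follows from Lemma~\ref{lm:basic}. In general let
$\rho=\jap{\delta x}^m$ with $0<\delta\le1$, and let $q=\nabla\log\rho$. On
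$\dom(\Lambda)$,
\[
   T\rho^{-1}=\rho^{-1}(T+J),\qquad J=2iq\cdot\Pi+\nabla\cdot q-q^2,\qquad
   \|J\Lambda^{-1}\|\le C_m\delta .
\]
Choose $\delta=c_m|\Ima z|$ with $c_m$ small. A Neumann series shows that
$T+J-z$ is invertible, with $\|\Lambda(T+J-z)^{-1}\|\le C|\Ima z|^{-1}$, and
then $(T-z)^{-1}\rho^{-1}=\rho^{-1}(T+J-z)^{-1}$. The function
$\jap{x}^m/\rho$ is at least $1$, and it is $O(\delta^{-m})$ together with
its first two derivatives. This proves \eqref{eq:weighted}.

Since $\chi$ maps $\Hil$ boundedly into every $\Hil_m$, (a) follows from
\eqref{eq:HS} and \eqref{eq:weighted}.

\step{3} \emph{Proof of (b).} By the group property it is enough to consider
$|\theta|<1$. The group $e^{i\theta B}$ commutes with $x$ and $p$, and
$H_f(\theta)=e^\theta H_f$. So it acts on $\Hil_m$ and $\Dom_m$ with uniformly
bounded norm, and $r(\theta)=(T(\theta)-z)^{-1}$ obeys \eqref{eq:weighted}
uniformly in $\theta$. On $\dom(\Lambda)$,
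\begin{equation}\label{eq:Htheta}
   H(\theta)=\Hel+e^\theta H_f+2g\,\phi(G_x^\theta)\cdot p+g^2\phi(G_x^\theta)^2,
\end{equation}
where $G_x^\theta(k)=(e^{\theta D}G_x)(k)=e^{3\theta/2}G_x(e^\theta k)$. By
\eqref{eq:G}, $\|\partial_\theta^jG_x^\theta\|_\omega\le C_j\jap{x}^j$ for
all $j$, in the norm of Appendix~\ref{app:estimates}. So \eqref{eq:field} and
Taylor's formula show that $T(\theta)$ is $C^j$ in the norm of operators from
$\Dom_{m+j+1}$ to $\Hil_m$, for all $j$ and $m$. The resolvent identity
\[
   r(\theta)-r(\theta')=-r(\theta)\big(T(\theta)-T(\theta')\big)r(\theta')
\]
shows first that $r$ is norm continuous from $\Hil_{m+1}$ to $\Dom_m$, and
then that $r'=-rT'r$ in the norm of operators from $\Hil_{m+3}$ to $\Dom_m$.
By induction, for all $j$ and $m$ there is an $n$ such that $r$ is $C^j$ from
$\Hil_n$ to $\Dom_m$. Its derivatives are finite sums of products of factors
$r$ and derivatives of $T$, so they are bounded by powers of $|\Ima z|^{-1}$.

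In particular, $(T(\theta)-z)^{-1}\chi$ is a $C^\infty$ family of bounded
operators on $\Hil$, and each derivative is bounded by a power of
$|\Ima z|^{-1}$. Since $\chi=\chi^2$ commutes with $B$, \eqref{eq:HS} gives
\[
   e^{-i\theta B}f(L)e^{i\theta B}=-2\egap\int\big[(L(\theta)-z)^{-1}\chi\big]
   \big[(\tilde L(\theta)-\bar z)^{-1}\chi\big]^*\,d\mu(z),
\]
and we may differentiate under the integral sign.

\step{4} \emph{Proof of (c).} Let $\ph$, $\psi$ and $f$ be as in
\eqref{eq:def-comm}, and let $U=e^{i\theta B}$. Since $f(L)\ph=L\ph$ and
$f(L)\psi=L\psi$,
\[
   \sprod{U^*\ph}{(U^*f(L)U-f(L))\psi}
   =\sprod{H\ph}{U\psi}-\sprod{U^*\ph}{H\psi}
   =\sprod{U^*\ph}{(H(\theta)-H)\psi}.
\]
Divide by $\theta$ and let $\theta\to0$. By (b), the left side tends to
$\sprod{\ph}{[f(L),iB]\psi}$. The middle expression does not involve $f$, and
for $\ph,\psi\in\dom(B)$ it tends to
$i\sprod{H\ph}{B\psi}-i\sprod{B\ph}{H\psi}$. This proves the claims made
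after \eqref{eq:def-comm}. By (a), $\psi$ lies in every $\Dom_m$, so the
right side tends to $\sprod{\ph}{H'(0)\psi}$. From \eqref{eq:Htheta} and
$\nabla_x\cdot DG_x=0$,
\begin{align*}
   H'(0)&=H_f+g\,\phi(DG_x)\cdot\Pi+g\,\Pi\cdot\phi(DG_x)\\
   &=H_f+2g\,a^*(DG_x)\cdot\Pi+2g\,\Pi\cdot a(DG_x)+2g^2\Rea\sprod{G_x}{DG_x}.
\end{align*}
The last term vanishes because $\|G_x^\theta\|$ does not depend on $\theta$.
Taking $\ph=\psi$ gives (c).
\end{proof}

\appendix
\section{Operator Estimates and the Pull-Through Formula}\label{app:estimates}

Let $\|f\|_\omega^2=\int(1+\omega^{-1})|f(k)|^2dk$. We use the standard
bounds
\begin{equation}\label{eq:field}
\begin{gathered}
   \|a(f)\psi\|\le\|\omega^{-1/2}f\|\,\|H_f^{1/2}\psi\|,\qquad
   \|\phi(f)(H_f+1)^{-1/2}\|\le2\|f\|_\omega,\\
   \|\phi(f)\phi(h)(H_f+1)^{-1}\|\le C\|f\|_\omega\|h\|_\omega ,
\end{gathered}
\end{equation}
see, e.g., \cite{BFS98,FGSch}. When $f$ and $h$ depend on $x$, they are
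applied for each fixed $x$. Recall that $H_0=\Hel+H_f$ and
$W=H-H_0=2g\,\phi(G_x)\cdot p+g^2\phi(G_x)^2$.

\begin{lemma}\label{lm:basic}
For small $\alpha$, $H$ is self-adjoint on $\dom(\Lambda)$, and on this domain
\begin{gather*}
   \|W\psi\|\le Cg\|\Lambda\psi\|,\qquad \pm W\le Cg(H_0-e_1+1),\\
   \|\Lambda\psi\|\le C\|(L+1)\psi\|,\qquad \Lambda\le C(L+1).
\end{gather*}
Moreover, $|E-e_1|\le Cg$.
\end{lemma}

\begin{proof}
By \eqref{eq:G} and \eqref{eq:field}, $\|W\psi\|\le Cg\|\Lambda\psi\|$ and
$\pm W\le Cg\Lambda$. By the hypothesis on $V$, the operators $\Lambda$ and
$H_0-e_1+1$ have equivalent graph norms and equivalent form norms. This gives
the form bound on $W$, and with it $|E-e_1|\le Cg$, because
$\inf\spec(H_0)=e_1$. For small $g$ the relative bounds of $W$ are less than
$1/2$. The Kato--Rellich theorem gives self-adjointness, and the two
remaining inequalities follow by absorbing $W$.
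\end{proof}

For $\psi\in\dom(H_f^{1/2})$, the vector $a(k)\psi$ is defined for almost
every $k$, and $\int\omega\|a(k)\psi\|^2dk=\|H_f^{1/2}\psi\|^2$.

\begin{lemma}[pull-through formula]\label{lm:pull}
Let $\alpha$ be small, $\psi\in\dom(L^2)$ and $v(k)=2g\,G_x(k)\cdot\Pi$. For
almost every $k$, we have $a(k)\psi\in\dom(L)$ and
\[
   (L+\omega)a(k)\psi=a(k)L\psi-v(k)\psi .
\]
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the span of the vectors
$\ph\otimes a^*(h_1)\cdots a^*(h_n)\Omega$, where $\ph\in C_0^\infty(\R^3)$
and the $h_j$ are bounded with compact support in $\{k\ne0\}$. This is a core
for $\Lambda$, hence for $L$. For $\Phi\in\mathcal C$ and $h$ of the same type
as the $h_j$, the canonical commutation relations and $\nabla_x\cdot G_x=0$
give
\[
   La^*(h)\Phi=a^*(h)L\Phi+a^*(\omega h)\Phi+\int h(k)\,v(k)^*\Phi\,dk .
\]
Take the scalar product with $\psi$. Since $h$ is arbitrary,
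\[
   \sprod{(L+\omega)\Phi}{a(k)\psi}=\sprod{\Phi}{a(k)L\psi-v(k)\psi}
\]
for almost every $k$. The exceptional null set can be chosen the same for all
$\Phi$ in a countable subset of $\mathcal C$ that is dense in the graph norm.
The claim follows because $L$ is self-adjoint.
\end{proof}

\section{Abstract Mourre Theory}\label{app:abstract}

The following statement is a special case of
\cite[Theorems~0.1 and 0.2]{Sahbani}.

\begin{theorem}[Sahbani]\label{thm:sahbani}
Let $H$ and $B$ be self-adjoint operators on a Hilbert space, and let
$O\subset\R$ be open. Assume that
\begin{itemize}
\item[(i)] for every $f\in C_0^\infty(O)$, the map
$\theta\mapsto e^{-i\theta B}f(H)e^{i\theta B}$ is strongly $C^2$;
\item[(ii)] every point of $O$ has a neighborhood $\Delta$, with compact
closure in $O$, such that
$1_\Delta(H)[H,iB]1_\Delta(H)\ge c\,1_\Delta(H)$ for some $c>0$.
\end{itemize}
Then, for $s>1/2$, the operators
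$\jap{B}^{-s}(H-\lambda\mp i\eps)^{-1}\jap{B}^{-s}$ have weak limits
$R_\pm(\lambda)$ as $\eps\downarrow0$, locally uniformly in $\lambda\in O$.
In particular, $H$ has no singular spectrum in $O$. For $1/2<s<1$, the maps
$R_\pm$ are locally H\"older continuous in norm, with exponent $s-1/2$.
\end{theorem}

Local decay follows by the usual argument for Fourier transforms of H\"older
continuous functions, as in \cite{FGS}. Let $1/2<s<1$ and
$f\in C_0^\infty(O)$. The function $F=(2\pi i)^{-1}f\,(R_+-R_-)$ has compact
support and is H\"older continuous with exponent $s-1/2$. By Stone's formula
and a shift of the integration variable,
\begin{align*}
   \jap{B}^{-s}e^{-iHt}f(H)\jap{B}^{-s}
   &=\int e^{-i\lambda t}F(\lambda)\,d\lambda\\
   &=\frac12\int e^{-i\lambda t}\big(F(\lambda)-F(\lambda+\pi/t)\big)\,d\lambda ,
\end{align*}
and the norm of the last integral is $O(t^{1/2-s})$ as $t\to\infty$.

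\begin{thebibliography}{99}

\bibitem{ABFG} W.~H. Aschbacher, J.-M. Barbaroux, J.~Faupin and J.-C. Guillot,
Spectral theory for a mathematical model of the weak interaction: the decay of
the intermediate vector bosons $W^\pm$, II,
\emph{Ann. Henri Poincar\'e} \textbf{12} (2011); arXiv:1105.2247.

\bibitem{BFP} V.~Bach, J.~Fr\"ohlich and A.~Pizzo,
Infrared-finite algorithms in QED: the groundstate of an atom interacting with
the quantized radiation field,
\emph{Comm. Math. Phys.} \textbf{264} (2006), 145--165.

\bibitem{BFS98} V.~Bach, J.~Fr\"ohlich and I.~M. Sigal,
Quantum electrodynamics of confined nonrelativistic particles,
\emph{Adv. Math.} \textbf{137} (1998), 299--395.

\bibitem{BFS99} V.~Bach, J.~Fr\"ohlich and I.~M. Sigal,
Spectral analysis for systems of atoms and molecules coupled to the quantized
radiation field, \emph{Comm. Math. Phys.} \textbf{207} (1999), 249--290.

\bibitem{BFSS} V.~Bach, J.~Fr\"ohlich, I.~M. Sigal and A.~Soffer,
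Positive commutators and the spectrum of Pauli--Fierz Hamiltonian of atoms and
molecules, \emph{Comm. Math. Phys.} \textbf{207} (1999), 557--587.

\bibitem{BR} R.~Bhatia and P.~Rosenthal,
How and why to solve the operator equation $AX-XB=Y$,
\emph{Bull. London Math. Soc.} \textbf{29} (1997), 1--21.

\bibitem{BF} J.-F. Bony and J.~Faupin,
Resolvent smoothness and local decay at low energies for the standard model of
non-relativistic QED, \emph{J. Funct. Anal.} \textbf{262} (2012);
arXiv:1104.3082.

\bibitem{CFFS} T.~Chen, J.~Faupin, J.~Fr\"ohlich and I.~M. Sigal,
Local decay in non-relativistic QED,
\emph{Comm. Math. Phys.} \textbf{309} (2012); arXiv:0911.0828.

\bibitem{Davies} E.~B. Davies,
\emph{Spectral Theory and Differential Operators},
Cambridge University Press, 1995.

\bibitem{Froehlich} J.~Fr\"ohlich,
On the infrared problem in a model of scalar electrons and massless, scalar
bosons, \emph{Ann. Inst. H. Poincar\'e Sect. A} \textbf{19} (1973), 1--103.

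\bibitem{FGSch} J.~Fr\"ohlich, M.~Griesemer and B.~Schlein,
Asymptotic electromagnetic fields in models of quantum-mechanical matter
interacting with the quantized radiation field,
\emph{Adv. Math.} \textbf{164} (2001), 349--398.

\bibitem{FGS} J.~Fr\"ohlich, M.~Griesemer and I.~M. Sigal,
Spectral theory for the standard model of non-relativistic QED,
\emph{Comm. Math. Phys.} \textbf{283} (2008), 613--646; arXiv:math-ph/0611013.

\bibitem{FGS2} J.~Fr\"ohlich, M.~Griesemer and I.~M. Sigal,
Spectral renormalization group and local decay in the standard model of
non-relativistic quantum electrodynamics,
\emph{Rev. Math. Phys.} \textbf{23} (2011); arXiv:0904.1014.

\bibitem{GGM} V.~Georgescu, C.~G\'erard and J.~S. M{\o}ller,
Spectral theory of massless Pauli--Fierz models,
\emph{Comm. Math. Phys.} \textbf{249} (2004), 29--78.

\bibitem{Griesemer} M.~Griesemer,
Exponential decay and ionization thresholds in non-relativistic quantum
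electrodynamics, \emph{J. Funct. Anal.} \textbf{210} (2004), 321--340.

\bibitem{GLL} M.~Griesemer, E.~H. Lieb and M.~Loss,
Ground states in non-relativistic quantum electrodynamics,
\emph{Invent. Math.} \textbf{145} (2001), 557--595.

\bibitem{Sahbani} J.~Sahbani,
The conjugate operator method for locally regular Hamiltonians,
\emph{J. Operator Theory} \textbf{38} (1997), 297--322.

\end{thebibliography}

\end{document}
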